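# The Gaussian Semiclassical Soliton Ensemble: Error Bounds for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical soliton ensemble of a pulse is obtained by discarding its reflection coefficient and moving its eigenvalues to their Bohr–Sommerfeld positions. Lee, Lyng & Vankova conjectured that, for small times, this does not change the semiclassical limit of the focusing nonlinear Schrödinger equation. For Gaussian data they observed numerically an $O(\epsilon)$ error that persists shortly after wave breaking. We prove that, for Gaussian data, the $L^2$ distance between the ensemble and the true solution is at most $C(1+|t|)\,\epsilon\log^6(1/\epsilon)$ for every real $t$. We also give a pointwise bound and show that the power of $\epsilon$ is optimal. The proof uses no finite-gap ansatz. It combines an exact quantization rule, valid in essentially the whole spectral half-plane, with a subharmonicity inequality for Jost matrices.

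## 1. Introduction

### 1.1. Background

Since the work of Lax & Levermore [LaL], a standard first step in an integrable zero-dispersion problem has been to replace the scattering data by their WKB approximation. Kamvissis, McLaughlin & Miller [KMM] applied this idea to the focusing nonlinear Schrödinger (NLS) equation
$$
i\epsilon u_t+\tfrac{\epsilon^2}{2}u_{xx}+|u|^2u=0,\qquad u(x,0)=A(x). \tag{1.1}
$$
For (1.1) the replacement is hard to justify. The modulation equations are elliptic, and perturbations can grow at rates of order $1/\epsilon$. Closeness at $t=0$ therefore does not by itself give closeness at any later time.

### 1.2. The Gaussian ensemble

Throughout,
$$
A(x)=e^{-x^2},\qquad \epsilon=\frac1{\sqrt\pi N},\qquad \ell=\log\frac1\epsilon ,
$$
and $u$ is the solution of (1.1). For $0<s<1$ put
$$
\theta(s)=\int_{-\sqrt{-\log s}}^{\sqrt{-\log s}}\sqrt{A(x)^2-s^2}\,dx .
$$
Define $s_0>\dots>s_{N-1}>0$ and $\gamma_k$ by
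$$
\theta(s_k)=\pi\epsilon\left(k+\tfrac12\right),\qquad \gamma_k=(-1)^{k+1}. \tag{1.2}
$$
The $N$th member $\tilde u$ of the *Gaussian ensemble* is the reflectionless solution of the NLS equation with eigenvalues $is_k$ and proportionality constants $\gamma_k$.

### 1.3. Earlier work and main results

For bell-shaped analytic data, Miller [M] proved that the ensemble converges to the data at $t=0$, for each $x\ne0$, at the rate $\epsilon^{1/7-\nu}$ for every $\nu>0$. Buckingham, Jenkins & Miller [BJM] proved convergence at $t=0$ for semicircular data.

Lee, Lyng & Vankova [LLV] conjectured that the ensemble and the true solution have the same limiting behavior for small times. Their computations for the Gaussian, with $5\le N\le20$ and $0\le t\le0.5$, indicate an $O(\epsilon)$ error in $|u|^2$. Further numerical studies appear in [LL, KLL].

The closest rigorous results are those of Fujiié & Kamvissis [FK] and Hatzizisis & Kamvissis [HK], surveyed in [FHK]. For a class of data that includes the Gaussian, [FK] shows that on $|\lambda|\ge\epsilon^\alpha$, $\alpha<1$, the reflection coefficient is exponentially small and the Bohr–Sommerfeld error is $o(\epsilon)$. These estimates are then used in the steepest-descent analysis of [KMM]. That route concerns leading-order asymptotics on compact sets where the steepest-descent analysis is available. To our knowledge, it has not produced a rate for $u-\tilde u$, nor a comparison across caustics or on growing time intervals.

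We estimate $u-\tilde u$ directly. Below, $C,c>0$ denote absolute constants and $N$ is sufficiently large.

**Theorem 1.** *For every $t\in\mathbb R$,*
$$
\|u(\cdot,t)-\tilde u(\cdot,t)\|_{L^2(\mathbb R)}\le C(1+|t|)\,\epsilon\,\ell^6 .
$$

**Theorem 2.** *Let $x\in\mathbb R$, $|t|\le\epsilon^{-1}\ell^{-3}$ and $0<d\le1$. Put $U=d^{-1/2}+\sup_{|y-x|\le d}|\tilde u(y,t)|$. Then*
$$
|u(x,t)-\tilde u(x,t)|+\frac1\epsilon\left|\int_x^\infty\big(|u|^2-|\tilde u|^2\big)\,dy\right|\le C\epsilon\,\ell^5\big(1+|x|+|t|\,U\big).
$$

**Theorem 3.** *For each $\mu>0$, we have $\|\tilde u(\cdot,0)-A\|_{L^2}\ge\epsilon^{1+\mu}$ for all large $N$.*

Theorem 1 proves the conjecture of [LLV] for the Gaussian, with "small times" replaced by $|t|=o(\epsilon^{-1}\ell^{-6})$. It compares the complex fields themselves, including their phases and their $\epsilon$-scale oscillations after breaking. At $t=0$, Theorem 2 raises Miller's exponent for the Gaussian from $1/7$ to $1$, up to logarithms, and it includes $x=0$. Theorem 3 shows that the exponent $1$ in Theorem 1 cannot be increased.

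### 1.4. Plan

Section 2 collects facts about Jost matrices and the WKB data. Section 3 constructs the exact quantization rule. Section 4 converts it into a holomorphic map that carries WKB eigenvalues to true ones. Section 5 uses this map to cancel the poles in a quotient of Jost matrices. The maximum principle then bounds $u-\tilde u$ by data near the continuous spectrum, where the Jost matrices are controlled at all times. Section 6 discusses the scope of the results, and Appendix A recalls the scattering theory used.

## 2. Jost Matrices and WKB

### 2.1. Jost matrices

Write the spectral parameter as $\lambda=is$, with $s$ in $\mathbb H=\{\operatorname{Re}s>0\}$. The Zakharov–Shabat system is
$$
\epsilon\,\mathbf w_x=\begin{bmatrix}s&u\\-\bar u&-s\end{bmatrix}\mathbf w . \tag{2.1}
$$
Let $\Phi(s)=(sx+is^2t)/\epsilon$. The Jost solutions satisfy $\phi\sim e^{\Phi}\mathbf e_1$ as $x\to-\infty$ and $\psi\sim e^{-\Phi}\mathbf e_2$ as $x\to+\infty$. Put
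$$
\mathsf m=[\mathbf m_1,\mathbf m_2]=[\phi,\psi]\,e^{-\Phi\sigma_3},\qquad a=\det\mathsf m .
$$
Here $\sigma_j$ are the Pauli matrices, and $\|\cdot\|$ will be the operator norm. Tildes mark the objects that belong to $\tilde u$. We use the following standard facts (see Appendix A).

**(J1)** $\mathsf m$ is holomorphic in $\mathbb H$ and continuous on $\overline{\mathbb H}$, and $a$ is independent of $x$ and $t$. If $\phi=\gamma\psi$ at some $s\in\mathbb H$ when $t=0$, then for all $x,t$,
$$
\mathsf m(s)\,e^{\Phi(s)\sigma_3}(1,-\gamma)^T=0. \tag{2.2}
$$

**(J2)** We have $\epsilon\partial_x|\mathbf m_2|^2=4\operatorname{Re}s\,|m_{12}|^2$ and $\epsilon\partial_x|\mathbf m_1|^2=-4\operatorname{Re}s\,|m_{21}|^2$. Moreover $|a|\le|\mathbf m_j|\le1$.

**(J3)** On the imaginary axis, $\|\mathsf m\|^2=1+|b|$, where $|b|=(1-|a|^2)^{1/2}$.

**(J4)** As $s\to\infty$ with $|\arg s|\le\pi/4$,
$$
\mathsf m=\mathsf I-\frac{\mathsf H}{2s}+o(1/s),\qquad
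\mathsf H=\begin{bmatrix}\epsilon^{-1}\int_{-\infty}^x|u|^2&u\\ \bar u&\epsilon^{-1}\int_x^\infty|u|^2\end{bmatrix}.
$$

**(J5)** For the ensemble, $\tilde a(s)=\prod_k\frac{s-s_k}{s+s_k}$. The matrix $\tilde{\mathsf m}$ is rational in $s$ and unitary on the imaginary axis. In $\mathbb H$ it satisfies $\|\tilde{\mathsf m}\|\le1$ and $\|\tilde{\mathsf m}^{-1}\|\le1/|\tilde a|$. Also $\|\tilde u\|_{L^2}^2=4\epsilon\sum s_k$, and
$$
\overline{\tilde u}=-2\sum_kc_k\,\tilde m_{22}(s_k),\qquad c_k=\frac{\gamma_k\,e^{-2\Phi(s_k)}}{\tilde a'(s_k)}. \tag{2.3}
$$

Since $0<s_k<1$, the product formula gives, for $s\in\mathbb H$,
$$
|1-\tilde a|\le2\min\Big(1,\frac N{|s|}\Big),\qquad 1-|\tilde a|^2\le\frac{4N\operatorname{Re}s}{|s|^2}. \tag{2.4}
$$

### 2.2. The WKB eigenvalues

Set $L=L(s)=2+\big|\log|s|\big|$.

**Lemma 1.**

(a) *The function $\theta$ extends holomorphically to $|\arg s|<\pi$. In $\mathbb H$ we have $|\theta'|\asymp L^{-1/2}$ for $|s|\le1$, $|\theta'|\asymp L^{1/2}$ for $|s|\ge1$, and $|\theta''|\le C|\theta'|/|s|$.*

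(b) *We have $s_k-s_{k+1}\ge\sqrt2\,\epsilon$ and $\epsilon/\sqrt2\le s_k\le1-\epsilon/\sqrt2$. In particular, $\sum1/s_k\le C\ell/\epsilon$.*

(c) $\|\tilde u\|_{L^2}\ge\|A\|_{L^2}$.

*Proof.* Let $w=-\log s$ and $B(z)=z/(e^z-1)$. Differentiating $\theta$ and substituting $x=\sqrt w\,y$ gives
$$
-\theta'(s)=g(w):=\sqrt2\int_0^1B\big(2w(1-y^2)\big)^{1/2}\frac{dy}{\sqrt{1-y^2}} .
$$
This is holomorphic for $|\operatorname{Im}w|<\pi$. On the real line, $g$ is positive and decreasing, $g(0)=\pi/\sqrt2$, and $g(w)\asymp|w|^{1/2}$ as $w\to-\infty$. For $w>0$ we can also write
$$
g(w)=\int_0^w\frac{dv}{\sqrt{(w-v)(e^{2v}-1)}}\sim\frac{\pi}{2\sqrt w}\qquad(w\to+\infty). \tag{2.5}
$$

For $|\operatorname{Im}z|\le3\pi/2$ we have $|B(z)|\asymp B(\operatorname{Re}z)$. Hence $|g(w)|\le Cg(\operatorname{Re}w)$ for $|\operatorname{Im}w|\le3\pi/4$.

For $0\le\operatorname{Im}z\le\pi$, the number $1/B(z)=\int_0^1e^{zv}dv$ lies in the closed upper half-plane. So when $0\le\operatorname{Im}w\le\pi/2$, the integrand defining $g$ stays in one quadrant, and $|g(w)|\ge c\,g(\operatorname{Re}w)$. Conjugation symmetry and Cauchy's estimate for $g'$ complete (a).

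Part (b) follows from (1.2), because $|\theta'|\le\pi/\sqrt2$ on $(0,1)$, $\theta(1)=0$ and $\theta(0)=\pi\epsilon N$.

Since $g$ is decreasing, the inverse function $s(\theta)$ is concave. Its midpoint sum is therefore at least its integral:
$$
\|\tilde u\|_{L^2}^2=\frac4\pi\sum_k\pi\epsilon\,s_k\ge\frac4\pi\int_0^{\sqrt\pi}s(\theta)\,d\theta=\frac4\pi\int_0^1\theta(s)\,ds=\int_{\mathbb R}A^2dx.\qquad\square
$$

**Lemma 2.** *For $|x|\ge4\ell$ and all $t$, we have $|\tilde u(x,t)|\le C\epsilon\,e^{-|x|/2}$.*

*Proof.* By Lemma 1(b),
$$
\frac1{|\tilde a'(s_k)|}=2s_k\prod_{j\ne k}\frac{s_k+s_j}{|s_k-s_j|}\le2s_k\exp\sum_{j\ne k}\frac{2s_k}{|s_k-s_j|}\le2s_k\,e^{4\ell s_k/\epsilon}.
$$
For $x\ge4\ell$, (2.3) and (J2) give $|\tilde u|\le4\sum s_ke^{-s_kx/\epsilon}$. Now sum, using $s_k\ge\sqrt2\,\epsilon\,(N-k-\frac12)$. The case $x\le-4\ell$ is symmetric. $\square$

### 2.3. WKB solutions and the reflection coefficient

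At $t=0$, (2.1) reads
$$
\epsilon\,\mathbf w'=(s\sigma_3+iA\sigma_2)\,\mathbf w, \tag{2.6}
$$
and its solutions are entire in $x$. Let $\Gamma$ be an oriented path in the $x$-plane on which $A^2\ne s^2$. Along $\Gamma$, choose continuous $p$ and $P$, and define $q$ and $\beta$, by
$$
\tanh p=\frac As,\qquad q=\operatorname{sech}p,\qquad P'=sq,\qquad \beta=\frac{\epsilon p'}{4sq}.
$$
With $\mathsf J=-i\sigma_2$, write a solution of (2.6) as
$$
\mathbf w=e^{-P/\epsilon}\,e^{-p\sigma_1/2}\,(\mathsf I+\beta\mathsf J)\,\mathbf v . \tag{2.7}
$$

**Lemma 3.** *Suppose that $\operatorname{Re}P$ is nondecreasing along $\Gamma$, and that $\beta\to0$ and $\mathbf v\to\mathbf e_2$ at the terminal end. If*
$$
\mathcal E:=\int_\Gamma\big(|d\beta|+|\beta|\,|dp|\big)\le\tfrac12,
$$
*then $|\mathbf v-\mathbf e_2|\le4\mathcal E$ on $\Gamma$.*

*Proof.* We have $s\sigma_3+iA\sigma_2=sq\,e^{-p\sigma_1/2}\sigma_3e^{p\sigma_1/2}$ and $[\sigma_3,\mathsf J]=-2\sigma_1$. Substituting (2.7) therefore gives
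$$
\mathbf v'=\Big(\operatorname{diag}(2sq/\epsilon,\,0)+(\mathsf I+\beta\mathsf J)^{-1}\big(\tfrac12\beta p'\sigma_1\mathsf J-\beta'\mathsf J\big)\Big)\mathbf v .
$$
Since $|\beta|\le\mathcal E\le\frac12$, the norm of the second term has integral at most $2\mathcal E$. The backward propagator of the first term is a contraction that fixes $\mathbf e_2$. Gronwall's inequality gives $|\mathbf v-\mathbf e_2|\le e^{2\mathcal E}-1$. $\square$

**Lemma 4.** $\int_{\mathbb R}|b(iy)|\,dy\le C\epsilon\,\ell^{5/2}$.

*Proof.* Take $s=iy$, $\Gamma=\mathbb R$ and $\mathbf w=\psi$. Then $q=(1+A^2/y^2)^{1/2}$, $\operatorname{Re}P$ is constant, and $|v_1|\to|b|$ as $x\to-\infty$. Lemma 3 and the trivial bound $|b|\le1$ give
$$
|b|\le4\mathcal E\le\frac{C\epsilon}{|y|}\int_{\mathbb R}(1+x^2)\min\Big(1,\frac{A}{|y|}\Big)dx .
$$
This is at most $C\epsilon L^{3/2}/|y|$ for $|y|\le1$, and at most $C\epsilon/y^2$ for $|y|\ge1$. Integrate, using $|b|\le1$ on $|y|\le\epsilon$. $\square$

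## 3. Exact Quantization in the Half-Plane

Quantization by Wronskians of solutions that decay in complex directions goes back to Sibuya [S] and Voros [V]. It is used near the eigenvalues in [FK]. Here we need it up to the boundary of $\mathbb H$ and out to infinity.

**Proposition 5.** *There is a holomorphic function $\Theta$ on $\Omega_0=\{s\in\mathbb H:|s|>\epsilon\ell\}$ such that*
$$
|\Theta(s)-\theta(s)|\le C\epsilon^2L^3\,\frac{|\theta'(s)|}{|s|}. \tag{3.1}
$$
*If $s\in\Omega_0$, $\operatorname{Re}s<1$ and $\Theta(s)=\pi\epsilon(k+\frac12)$, then the Jost solutions of (2.6) satisfy $\phi=\gamma_k\psi$ at $s$.*

*Proof.* **Step 1: two decaying solutions.** Equation (2.6) is invariant under $\mathbf w(x)\mapsto\sigma_1\mathbf w(-x)$ and under $\mathbf w(x;s)\mapsto\overline{\mathbf w(\bar x;\bar s)}$. In particular,
$$
\phi(x)=\sigma_1\psi(-x),\qquad\overline{\psi(0;\bar s)}=\psi(0;s).
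$$
The Volterra equation for $\psi$, taken along horizontal rays, shows that $e^{sx/\epsilon}\psi\to\mathbf e_2$ as $x\to\infty$ in closed subsectors of $|\arg x|<\pi/4$.

Put $z=x^2$ and $G(x)=-i\int_0^xA$. If $x=i\sqrt{-z}$, $|\operatorname{Im}z|\le\pi$ and $\operatorname{Re}z\to-\infty$, then $G\sim e^{-z}/(2\sqrt{-z})$. So $G$ is a conformal coordinate there, and it covers the far part of the sector $|\arg G|\le3\pi/4$. In this coordinate $1/A=O(G^{-1})$ and $d(1/A)/dG=O(G^{-2})$.

The substitution $\mathbf w=(\mathsf I-s\sigma_1/(2A))\,\mathbf y$ turns (2.6) into
$$
\epsilon\,\frac{d\mathbf y}{dG}=\big(-\sigma_2+O(G^{-2})\big)\mathbf y,
$$
locally uniformly in $s$. The Volterra equation along the rays $G+[0,\infty)$ then gives a unique solution $\chi$, holomorphic in $s$, with
$$
\chi=e^{-G/\epsilon}\big((1,i)^T+o(1)\big),\qquad G\to\infty,\quad|\arg G|\le3\pi/4. \tag{3.2}
$$
The solution $\sigma_1\overline{\chi(-\bar x;\bar s)}$ has the asymptotics of $-i\chi$ on the positive imaginary axis. Hence
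$$
\overline{\chi(0;\bar s)}=-i\sigma_1\chi(0;s). \tag{3.3}
$$
Define $f(s)=\det[\chi,\psi]$.

**Step 2: a path joining them.** Let $\alpha=\arg s$, and introduce $\zeta$ by
$$
z=\zeta+\tfrac{i\pi}2-\log s .
$$
Then $A=-ise^{-\zeta}$, so we may take
$$
p=-i\arctan e^{-\zeta},\qquad q=(1+e^{-2\zeta})^{1/2},
$$
with principal branches on $\{|\operatorname{Im}\zeta|<\pi/2\}\cup\{\operatorname{Re}\zeta>0\}$. The function
$$
\eta=\zeta+\log(1+q)-q
$$
satisfies $d\eta=q\,d\zeta$.

This is the conformal map familiar from the uniform asymptotics of Bessel functions [O, Ch. 10, §7]. It sends the strip $|\operatorname{Im}\zeta|<\pi/2$ onto $\{\operatorname{Re}\eta<0\}\cup\{|\operatorname{Im}\eta|<\pi/2\}$. It preserves the real line and the half-lines $\pm i\pi/2+(0,\infty)$. Its inverse extends by $\zeta(\eta+i\pi)=\zeta(\eta)+i\pi$ to the whole right half-plane, where $\operatorname{Re}\zeta>0$. The formula for $\eta$ shows the following.

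- $\zeta=\eta+O(1)$ for $\operatorname{Re}\eta>0$.
- $e^{-\zeta}\sim q\sim-\eta$ as $\eta\to\infty$ with $\operatorname{Re}\eta<0$.
- $q$ vanishes only at points $\eta_n=i\pi(n+\frac12)$, near which $|q|^3\asymp|\eta-\eta_n|$.

Let $\kappa=c_0/(1+\log^+|s|)$, with $c_0$ a small absolute constant. Define $\Gamma$ by $x=\sqrt z$ and
$$
\eta=\tau\quad(\alpha\ge0),\qquad\qquad\eta=-\kappa+i\tau+\kappa\max(\tau,0)\quad(\alpha<0),
$$
where $\tau$ runs through $\mathbb R$. The second path crosses the imaginary axis only at $\eta=i$, between $\eta_{-1}$ and $\eta_0$. It keeps a distance $c\kappa$ from every $\eta_n$.

On both paths $\operatorname{Im}z=\operatorname{Im}\zeta+\frac\pi2-\alpha>0$, so $0<\arg x<\pi/2$. Since $dP=s\,d\eta/(2x)$,
$$
\arg dP=\alpha+\arg d\eta-\arg x .
$$
This lies in $[-\frac\pi2,\frac\pi2]$ on the first path, and on the part $\tau<0$ of the second. On the part $\tau>0$ of the second path, $\operatorname{Im}z\ge\pi/2$ and $\operatorname{Re}z\ge-C-\log^+|s|$. For small $c_0$ this gives $\arg x\le\frac\pi2-\kappa$. As $\arg d\eta=\frac\pi2-\arctan\kappa$, the same conclusion holds there. Thus $\operatorname{Re}P$ is nondecreasing along $\Gamma$.

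As $\tau\to+\infty$, $\arg x$ tends to a limit in $[0,\pi/4)$. As $\tau\to-\infty$, $\operatorname{Re}z\to-\infty$ and $\operatorname{Im}z$ tends to a limit in $[0,\pi/2]$. So the asymptotics of $\psi$ hold at the terminal end of $\Gamma$, and (3.2) holds at the initial end.

**Step 3: the error integral.** We have $dp=ie^{-\zeta}q^{-2}d\zeta$ and $\beta=i\epsilon xe^{-\zeta}/(2sq^3)$. Therefore
$$
\mathcal E\le\frac{C\epsilon}{|s|}\int_\Gamma\big(|x|+|x|^{-1}\big)\,W\,|d\eta|,\qquad W=\frac{|e^{-\zeta}|\,(1+|e^{-2\zeta}|)}{|q|^6}.
$$
There are three cases.

- Let $\alpha\ge0$. Then $\zeta$ is real and $W|d\eta|\le e^{-|\zeta|}d\zeta$. Also $\big|\zeta-\log|s|\big|\le|x|^2\le C(L+|\zeta|)$. The integral is at most $CL^{1/2}$.
- Let $\alpha<0$ and $\tau\ge0$. Then $W\le C\kappa^{-2}e^{-\kappa\tau}$ and $1\le|x|^2\le C(L+\tau)$. The contribution is at most $C\kappa^{-3}L^{1/2}$.
- Let $\alpha<0$ and $\tau\le0$. Then $W\le C\kappa^{-2}(1+|\tau|)^{-3}$. The function $\operatorname{Im}\zeta+\pi/2$ is positive and harmonic in $\operatorname{Re}\eta<0$, so Harnack's inequality gives $|x|^2\ge c\kappa(1+|\tau|)^{-2}$. Hence $|x|+|x|^{-1}\le CL^{1/2}(1+|\tau|)$, and the contribution is at most $C\kappa^{-2}L^{1/2}$.

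Combining these bounds with Lemma 1(a), we get
$$
\mathcal E\le\frac{C\epsilon}{|s|}\,L^{1/2}(1+\log^+|s|)^3\le C\epsilon L^3\frac{|\theta'(s)|}{|s|}. \tag{3.4}
$$
The first inequality also shows that $\mathcal E\le C\ell^{-1/2}$ on $\Omega_0$.

**Step 4: the Wronskian.** Normalize $P$ so that $P-sx\to0$ at the terminal end. Then Lemma 3 applies to $\psi$. At the initial end, $\beta\to0$ and $e^{-p\sigma_1/2}\to(\mathsf I+i\sigma_1)/\sqrt2$. Evaluating $f$ there with (3.2) gives
$$
f(s)=\sqrt2\,e^{\Xi(s)/\epsilon}F(s),\qquad F=1+O(\mathcal E),\qquad\Xi=-\lim_{\tau\to-\infty}(G+P).
$$

The derivatives
$$
(P-sx)'=s(q-1),\qquad(G+P)'=s(q-e^{-\zeta})
$$
decay exponentially in $\operatorname{Re}\zeta$ at the terminal and initial ends respectively. By Cauchy's theorem, $\Xi$ may therefore be computed along the real $\zeta$-axis for every $s\in\mathbb H$. So $\Xi$ is holomorphic in $\mathbb H$, and $F$ is holomorphic too.

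For $0<s<1$, move the path down to $\operatorname{Im}\zeta=-\pi/2$. In the $x$-plane this is the positive imaginary axis followed by the positive real axis. On the imaginary axis, $G$ and $dP$ are real. For $x>\sqrt{-\log s}$, $P$ is real. In between, $P'=i\sqrt{A^2-s^2}$. Hence $\operatorname{Im}\Xi=\theta/2$, and by analytic continuation
$$
\Xi(s)-\overline{\Xi(\bar s)}=i\theta(s),\qquad s\in\mathbb H .
$$

On $\Omega_0$ define
$$
\Theta(s)=\theta(s)-i\epsilon\Big(\log F(s)-\overline{\log F(\bar s)}\Big).
$$
Then (3.1) follows from (3.4), and $e^{i\Theta(s)/\epsilon}=f(s)/\overline{f(\bar s)}$.

**Step 5: the eigenvalue condition.** If $\Theta(s)=\pi\epsilon(k+\frac12)$, then $f(s)=i(-1)^k\overline{f(\bar s)}$. By (3.3), this says that
$$
\det\big[\chi(0)+\gamma_k\sigma_1\chi(0),\ \psi(0)\big]=0. \tag{3.5}
$$
On the axis $x=iy$ we have $A\ge1$. So for $0<\operatorname{Re}s<1$,
$$
\epsilon\frac{d}{dy}(\chi^*\sigma_2\chi)=-2A|\chi|^2-2\operatorname{Re}s\;\chi^*\sigma_1\chi<0 .
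$$
Since $\chi\to0$ as $y\to+\infty$, it follows that $\chi(0)^*\sigma_2\chi(0)>0$. Thus $\chi(0)$ is not an eigenvector of $\sigma_1$.

The first column in (3.5) is therefore nonzero, and it is an eigenvector of $\sigma_1$ with eigenvalue $\gamma_k$. By (3.5), so is $\psi(0)$. Hence $\phi(0)=\sigma_1\psi(0)=\gamma_k\psi(0)$. $\square$

## 4. Matching the Two Spectra

### 4.1. Moving the eigenvalues

Let $\nu=1/\ell$, and let $K$ be a large absolute constant. Define
$$
R(s)=K\epsilon^2\ell^3|s|^{\nu-1},\qquad\Omega=\{s:|s|>\epsilon\ell^2,\ \operatorname{Re}s>3R(s)\}.
$$

**Lemma 6.** *There is a holomorphic map $\Lambda:\Omega\to\mathbb H$ with*
$$
|\Lambda(s)-s|\le\frac{C\epsilon^2\ell^3}{|s|}\min\Big(1,\frac N{|s|}\Big)^{1/2}. \tag{4.1}
$$
*For every $s_k\in\Omega$, the true Jost solutions satisfy $\phi=\gamma_k\psi$ at $\Lambda(s_k)$.*

*Proof.* For $s\in\Omega$ we have $R(s)/|s|\le K/\ell$, and the disk $|s'-s|\le R(s)$ lies in $\Omega_0$. On its boundary, Lemma 1(a) gives
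$$
|\theta(s')-\theta(s)|\ge\tfrac12|\theta'(s)|\,R(s).
$$
Since $L^3\le C\ell^3|s|^\nu$ for $|s|\ge\epsilon$, (3.1) gives
$$
|\Theta(s')-\theta(s')|\le CK^{-1}|\theta'(s)|\,R(s).
$$
Fix $K$ large. By Rouché's theorem, the equation $\Theta(s')=\theta(s)$ has exactly one root $\Lambda_0(s)$ in the disk. The root is simple, so it depends holomorphically on $s$.

To gain decay at infinity without changing the values at the $s_k$, set
$$
\Lambda(s)=s+(1-\tilde a(s))\,(\Lambda_0(s)-s).
$$
Then $|\Lambda(s)-s|\le2R(s)<\operatorname{Re}s$. The bound (4.1) follows from (2.4) and $N^\nu\le e$.

Finally, $\Lambda(s_k)=\Lambda_0(s_k)$, and this point has real part less than $1$ by Lemma 1(b). Proposition 5 applies. $\square$

### 4.2. Parametrizing the domain

Suppose that $v$ is subharmonic in $\mathbb H$, upper semicontinuous and bounded above on $\overline{\mathbb H}$, and that $v^+$ is integrable on the boundary. Then $v$ lies below its Poisson integral, and monotone convergence gives
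$$
\limsup_{\xi\to+\infty}\xi\,v(\xi)\le\frac1\pi\int_{\mathbb R}v(iy)\,dy . \tag{4.2}
$$
To use this on $\Omega$, let $r=K_1\epsilon\ell^2$, with $K_1$ a large absolute constant, and put
$$
\omega(\xi)=\xi+r^2(\xi+r)^{\nu-1}.
$$

**Lemma 7.** *We have $\omega(\overline{\mathbb H})\subset\Omega$ and $|\omega(\xi)|\asymp|\xi|+r$. Moreover,*
$$
\int_{\mathbb R}\log\frac1{|\tilde a(\omega(iy))|}\,dy\le C\epsilon\,\ell^5. \tag{4.3}
$$

*Proof.* Note that $e^{-1}\le r^\nu\le1$. Hence $|\omega(\xi)-\xi|\le r$ on $\overline{\mathbb H}$, and $\operatorname{Re}\omega\ge cr$ when $|\xi|\le2r$. This proves $|\omega|\asymp|\xi|+r$, with constants independent of $K_1$. Also
$$
\operatorname{Re}\omega\ge\sin\big(\tfrac{\pi\nu}2\big)\,r^2|\xi+r|^{\nu-1}\ge cK_1^2\,\epsilon^2\ell^3|\omega|^{\nu-1}.
$$
So $\omega(\overline{\mathbb H})\subset\Omega$ once $K_1$ is large.

If $s_k>\omega(0)$, choose $\xi_k>0$ with $\omega(\xi_k)=s_k$. Otherwise put $\xi_k=0$. In both cases $s_k\le\xi_k+r\le2$ and
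$$
s_k-\xi_k\le r^2(\xi_k+r)^{\nu-1}\le2r^2/s_k .
$$
Apply (4.2) to
$$
v(\xi)=\log\Big|\tilde a(\omega(\xi))\prod_{\xi_k>0}\frac{\xi+\xi_k}{\xi-\xi_k}\Big|,
$$
for which $\xi v(\xi)\to-2\sum(s_k-\xi_k)$. The integral in (4.3) is then at most
$$
2\pi\sum(s_k-\xi_k)\le Cr^2\ell/\epsilon,
$$
by Lemma 1(b). $\square$

## 5. Evolution: $u$ versus $\tilde u$

### 5.1. The comparison inequality

Define
$$
\mathsf S=\tilde{\mathsf m}\,\sigma_3\,\tilde{\mathsf m}^{-1},\qquad n(y)=\min(1,N/|y|)^{1/2},
$$
$$
\mathcal A(x,t)=\int_{|y|\ge1}\|\mathsf S(\omega(iy))-\sigma_3\|\,n(y)\,dy .
$$

**Proposition 8.** *For all $x\in\mathbb R$ and $|t|\le\epsilon^{-1}\ell^{-3}$,*
$$
\|\tilde{\mathsf H}-\mathsf H\|\le C\epsilon\,\ell^3\Big(\ell^2+\ell|x|+|t|\big(1+\mathcal A(x,t)\big)\Big).
$$

*Proof.* For $s\in\Omega$ put $h(s)=\Phi(\Lambda(s))-\Phi(s)$ and $\mathsf D=e^{h\sigma_3}$. Consider
$$
\mathsf E(s)=\mathsf m(\Lambda(s))\,\mathsf D(s)\,\tilde{\mathsf m}(s)^{-1}\,\mathsf D(s)^{-1}.
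$$

*The poles cancel.* At $s_k\in\Omega$, the matrix $\tilde{\mathsf m}^{-1}$ has a simple pole. The range of its residue is $\ker\tilde{\mathsf m}(s_k)$, which is spanned by $e^{\Phi(s_k)\sigma_3}(1,-\gamma_k)^T$. By Lemma 6 and (2.2), $\mathsf m(\Lambda(s_k))\mathsf D(s_k)$ annihilates this vector. So $\mathsf E$ is holomorphic in $\Omega$.

*Behavior at infinity.* By (4.1), $h\to0$ as $s\to\infty$. Hence $\mathsf E\circ\omega$ is bounded on $\overline{\mathbb H}$, and (J4) gives
$$
\mathsf E(\omega(\xi))=\mathsf I+\frac{\tilde{\mathsf H}-\mathsf H}{2\xi}+o(1/\xi),\qquad\xi\to+\infty .
$$
The matrix $\tilde{\mathsf H}-\mathsf H$ is Hermitian. Its trace is nonnegative, by conservation of mass and Lemma 1(c). Its norm therefore equals its largest eigenvalue, and
$$
\lim_{\xi\to+\infty}\xi\log\|\mathsf E(\omega(\xi))\|=\tfrac12\|\tilde{\mathsf H}-\mathsf H\|. \tag{5.1}
$$

*The maximum principle.* Let $\Pi$ be the Poisson integral of $|b|/2$ in $\mathbb H$. By (J3) and subharmonicity, $\log\|\mathsf m\|\le\Pi$. Also $\Pi(s)\le\|b\|_{L^1}/(2\pi\operatorname{Re}s)$. The function
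$$
v=\log\|\mathsf E\circ\omega\|-\Pi\circ\Lambda\circ\omega
$$
is subharmonic and bounded above. With $s=\omega(iy)$, its boundary values satisfy
$$
v(iy)\le\log\frac1{|\tilde a(s)|}+\mathcal K(y),\qquad\mathcal K=\log^+\big(|\tilde a|\,\|\mathsf D\tilde{\mathsf m}^{-1}\mathsf D^{-1}\|\big).
$$
Combining (4.2) and (5.1) with Lemmas 4 and 7, we obtain
$$
\|\tilde{\mathsf H}-\mathsf H\|\le C\epsilon\,\ell^5+\frac2\pi\int_{\mathbb R}\mathcal K(y)\,dy. \tag{5.2}
$$

*The remaining integral.* Let $\delta=\Lambda(s)-s$. Split $h=h_1+h_2$, where $h_1=x\delta/\epsilon$ and $h_2=it\delta(2s+\delta)/\epsilon$. By (4.1) and Lemma 7,
$$
|h_1|\le C\epsilon\,\ell^3|x|\,\frac{n(y)}{|y|+r},\qquad|h_2|\le C\epsilon\,\ell^3|t|\,n(y)\le C .
$$
By (J5), $\mathcal K\le2|h_1|+2|h_2|$. We use this for $|y|\le1$.

For $|y|\ge1$ we use the identity
$$
e^{h_2\sigma_3}\tilde{\mathsf m}^{-1}e^{-h_2\sigma_3}=\tilde{\mathsf m}^{-1}\Big(\mathsf I+\sinh h_2\,(\mathsf S-\sigma_3)\,e^{-h_2\sigma_3}\Big).
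$$
It gives $\mathcal K\le2|h_1|+C|h_2|\,\|\mathsf S-\sigma_3\|$.

Since $\int n(y)(|y|+r)^{-1}dy\le C\ell$, we conclude that
$$
\int\mathcal K\,dy\le C\epsilon\,\ell^3\big(\ell|x|+|t|+|t|\mathcal A\big).
$$
Insert this in (5.2). $\square$

### 5.2. Two bounds for $\mathcal A$

**Lemma 9.** *For every $t$, $\|\mathcal A(\cdot,t)\|_{L^2(\mathbb R)}\le C\ell$. With $U$ as in Theorem 2, $\mathcal A(x,t)\le CU\ell^2$.*

*Proof.* Direct multiplication gives
$$
\mathsf S-\sigma_3=\frac2{\tilde a}\begin{bmatrix}\tilde m_{12}\tilde m_{21}&-\tilde m_{11}\tilde m_{12}\\ \tilde m_{21}\tilde m_{22}&-\tilde m_{12}\tilde m_{21}\end{bmatrix}. \tag{5.3}
$$
Let $s=\omega(iy)$ with $|y|\ge1$. Then $\operatorname{Re}s\le r^2$, so $|\tilde a(s)|\ge\frac12$ by (2.4). In particular $\|\mathsf S(s)\|\le2$.

*The $L^2$ bound.* Integrating (J2) in $x$ and using (2.4) gives
$$
\int_{\mathbb R}|\tilde m_{12}|^2dx\le\frac{\epsilon\,(1-|\tilde a|^2)}{4\operatorname{Re}s}\le\frac1{|s|^2},
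$$
and likewise for $\tilde m_{21}$. By (5.3), $\|\mathsf S-\sigma_3\|_{L^2_x}\le C/|y|$. The first claim follows from Minkowski's inequality.

*The pointwise bound.* Now let $s$ vary in $\overline{\mathbb H}$. For $|s|\ge2$, the product formula gives
$$
|\tilde a(s)|\ge e^{-2/(\epsilon|s|)}. \tag{5.4}
$$
Suppose that $\operatorname{Re}s\ge3U$. The ratio $Y=\tilde m_{12}/\tilde m_{22}$ solves
$$
\epsilon Y_x=2sY+\tilde u+\overline{\tilde u}\,Y^2 .
$$
On $[x,x+d]$, wherever $|Y|=\frac12$, we have $\epsilon\,\partial_x|Y|\ge\operatorname{Re}s-\frac54U>0$. So if $|Y|\ge\frac12$ at $x$, this persists on the whole interval. In that case $|\tilde m_{12}|^2\ge|\tilde{\mathbf m}_2|^2/5$ there, and (J2) and (5.4) give
$$
1\ge|\tilde{\mathbf m}_2(x+d)|\ge\exp\Big[\frac2\epsilon\Big(\frac{d\operatorname{Re}s}5-\frac1{|s|}\Big)\Big].
$$
This is impossible, because $d\,|s|\operatorname{Re}s\ge9$.

Hence $|\tilde m_{12}|<\frac12|\tilde m_{22}|$ at $x$. The same argument on $[x-d,x]$ gives $|\tilde m_{21}|<\frac12|\tilde m_{11}|$. Thus $|\tilde a|\ge\frac34|\tilde m_{11}\tilde m_{22}|$, and (5.3) gives $\|\mathsf S\|\le C$ for $\operatorname{Re}s\ge3U$.

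Next consider the half-strips $0<\operatorname{Re}s<3U$, $\pm\operatorname{Im}s>2$. The bounded subharmonic function $\log\|\mathsf S\|$ is at most $C$ on the long sides. By (5.4) it is at most $1/\epsilon$ on the short side, whose harmonic measure is at most $Ce^{-\pi(|\operatorname{Im}s|-2)/(3U)}$. It follows that $\|\mathsf S\|\le C$ for all $s\in\overline{\mathbb H}$ with $|s|\ge2U\ell$.

The rational matrix $\mathsf S$ is Hermitian on the imaginary axis, so $\mathsf S(-\bar s)=\mathsf S(s)^*$. The bound therefore holds on all of $|s|\ge2U\ell$. Since $\mathsf S(\infty)=\sigma_3$, Schwarz's lemma gives $\|\mathsf S-\sigma_3\|\le CU\ell/|s|$ there.

At the remaining points $\omega(iy)$ with $|y|\ge1$, the same inequality follows from $\|\mathsf S\|\le2$. Integrating against $n(y)$ proves the second claim. $\square$

### 5.3. Proofs of the theorems

*Proof of Theorem 2.* The two terms on the left are the moduli of entries of $\tilde{\mathsf H}-\mathsf H$. Apply Proposition 8 and the pointwise bound of Lemma 9. $\square$

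*Proof of Theorem 1.* Both solutions have bounded $L^2$ norm, so we may assume that $|t|\le\epsilon^{-1}\ell^{-3}$. Let $X=4\ell+1$. Proposition 8 and the $L^2$ bound of Lemma 9 give
$$
\|u-\tilde u\|_{L^2(-X,X)}\le C\epsilon\,\big(\ell^{11/2}+|t|\,\ell^4\big).
$$
At $x=\pm X$, with $d=1$, Lemma 2 gives $U\le C$. We apply Proposition 8 and Lemma 9 to the diagonal entries at these two points and obtain
$$
\int_{|x|>X}|u|^2dx\le\int_{|x|>X}|\tilde u|^2dx+C\epsilon^2\ell^6(1+|t|).
$$
By Lemma 2, the integral on the right is $O(\epsilon^2)$. Adding the contributions of $|x|<X$ and $|x|>X$ finishes the proof. $\square$

*Proof of Theorem 3.* We may assume that $\mu<1$. Suppose that $\|\tilde u(\cdot,0)-A\|_{L^2}\le\epsilon^{1+\mu}$ for infinitely many $N$. Take $t=0$ and $x=(1+\tau)\sqrt\ell$, with $\mu/5\le\tau\le2\mu/5$.

The supposition and Lemma 2 imply that $\int_x^\infty|\tilde u|=o(\epsilon)$. Since $\epsilon\,\partial_x\tilde m_{22}=-\overline{\tilde u}\,\tilde m_{12}$, it follows that $\tilde m_{22}=1+o(1)$ uniformly in $s\in\mathbb H$.

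The sign of $\tilde a'(s_k)$ is $(-1)^k$, so every $c_k$ in (2.3) is negative. Writing $s_*=s_{N-1}$, we obtain
$$
\operatorname{Re}\tilde u\ge|c_{N-1}|\ge2s_*\exp\Big[2s_*\Big(\sum_{j\le N-2}\frac1{s_j}-\frac x\epsilon\Big)\Big].
$$
By (1.2) and (2.5), $s_*\sim\epsilon\sqrt\ell$ and $s_{N-2}\sim3\epsilon\sqrt\ell$. Hence
$$
\sum_{j\le N-2}\frac1{s_j}\ge\frac1{\pi\epsilon}\int_{-\log s_0}^{-\log s_{N-2}}g(w)\,dw\sim\frac{\sqrt\ell}\epsilon .
$$
Thus $\operatorname{Re}\tilde u\ge\epsilon^{1+2\tau+o(1)}$, while $A=\epsilon^{1+2\tau+\tau^2}$. So $|\tilde u-A|\ge\epsilon^{1+4\mu/5+o(1)}$ on an interval of length $\mu\sqrt\ell/5$. This contradicts the supposition. $\square$

## 6. Discussion and Concluding Remarks

The computations in [LLV] measure the difference of the densities $\rho=|u|^2$ and $\tilde\rho=|\tilde u|^2$. Theorem 1 gives
$$
\|\rho-\tilde\rho\|_{L^1(\mathbb R)}\le C(1+|t|)\,\epsilon\,\ell^6
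$$
at all times. Theorem 2 gives $\|\rho-\tilde\rho\|_{L^2(-1,1)}=O(\epsilon\ell^5)$ at any fixed time for which the ensemble stays bounded on $[-2,2]$. More generally, any asymptotic formula for the ensemble in a region where it stays bounded holds for the true solution on compact subsets, with an additional error $O(\epsilon\ell^5)$. The genus of the region plays no role.

The proof also indicates why modulational instability does not amplify this perturbation. The Jost matrices can be exponentially ill-conditioned near the eigenvalues, but we never estimate them there. The eigenvalue errors are the values of one small holomorphic function, and this transfers the whole estimate to a curve close to the continuous spectrum. This differs from stability theory for multisolitons such as [KT], where the number of solitons is fixed.

Several questions are not settled here.

- We have not optimized the logarithms, and we do not decide whether they can be removed altogether.
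- The pointwise bound involves the local size of $\tilde u$, although Theorem 1 does not.
- We show that $u$ and $\tilde u$ have the same asymptotic behavior, but we do not determine that behavior.
- The conjecture of [LLV] is stated for general bell-shaped data, and we treat only the Gaussian. Proposition 5 uses its global analytic structure.

## Appendix A. Background: Scattering Theory

Both $u$ and $\tilde u$ are Schwartz functions of $x$ at each time, and their $L^2$ norms are conserved. The properties in (J1), and the rational form of $\tilde{\mathsf m}$, are classical; see [FT, Part One] and [KMM].

The columns of $\mathsf m$ solve
$$
\epsilon\,\partial_x\mathbf m_1=\begin{bmatrix}0&u\\-\bar u&-2s\end{bmatrix}\mathbf m_1,\qquad\epsilon\,\partial_x\mathbf m_2=\begin{bmatrix}2s&u\\-\bar u&0\end{bmatrix}\mathbf m_2,
$$
with $\mathbf m_1\to\mathbf e_1$ as $x\to-\infty$ and $\mathbf m_2\to\mathbf e_2$ as $x\to+\infty$. These equations give the identities in (J2), and hence $|\mathbf m_j|\le1$. The lower bound in (J2) follows from $|a|\le|\mathbf m_1||\mathbf m_2|$.

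On the imaginary axis both columns are unit vectors. Their Gram matrix has determinant $|a|^2$, so its eigenvalues are $1\pm|b|$. This is (J3). Integration by parts in the Volterra equations for the columns gives (J4).

For the ensemble $b=0$, so $\tilde{\mathsf m}$ is unitary on the imaginary axis and $\|\tilde{\mathsf m}\|\le1$ in $\mathbb H$. The bound on the inverse follows because a $2\times2$ matrix and its adjugate have the same norm. Comparing the $1/s$ terms in $\det\tilde{\mathsf m}=\tilde a$ gives the mass formula.

Finally, $\tilde m_{21}/\tilde a$ is rational and vanishes at infinity. Its only poles are the $s_k$, with residues $c_k\tilde m_{22}(s_k)$. Summing the residues and using (J4) gives (2.3).

Inequality (4.2), applied to $\log|a|$, is the argument behind the classical trace formula for the mass [FT]. Proposition 8 applies the same idea to a matrix quotient.

## References

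[BJM] R. J. Buckingham, R. M. Jenkins, P. D. Miller, *Suleimanov–Talanov self-focusing and the hierarchy of the focusing nonlinear Schrödinger equation*, arXiv:2507.01393.

[FT] L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[FHK] S. Fujiié, N. Hatzizisis, S. Kamvissis, *Semiclassical WKB problem for the non-self-adjoint Dirac operator*, arXiv:2603.09204.

[FK] S. Fujiié, S. Kamvissis, *Semiclassical WKB problem for the non-self-adjoint Dirac operator with analytic potential*, arXiv:1904.05697.

[HK] N. Hatzizisis, S. Kamvissis, *Semiclassical WKB problem for the non-self-adjoint Dirac operator with a decaying potential*, arXiv:2003.13584.

[KMM] S. Kamvissis, K. D. T.-R. McLaughlin, P. D. Miller, *Semiclassical Soliton Ensembles for the Focusing Nonlinear Schrödinger Equation*, Annals of Mathematics Studies 154, Princeton University Press, 2003.

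[KLL] Y. Kim, L. Lee, G. D. Lyng, *The WKB approximation of semiclassical eigenvalues of the Zakharov–Shabat problem*, arXiv:1310.4145.

[KT] H. Koch, D. Tataru, *Multisolitons for the cubic NLS in 1-d and their stability*, arXiv:2008.13352.

[LaL] P. D. Lax, C. D. Levermore, *The small dispersion limit of the Korteweg–de Vries equation I–III*, Comm. Pure Appl. Math. 36 (1983).

[LL] L. Lee, G. D. Lyng, *A second look at the Gaussian semiclassical soliton ensemble for the focusing nonlinear Schrödinger equation*, arXiv:1211.1988.

[LLV] L. Lee, G. Lyng, I. Vankova, *The Gaussian semiclassical soliton ensemble and numerical methods for the focusing nonlinear Schrödinger equation*, arXiv:1207.0824.

[M] P. D. Miller, *Asymptotics of semiclassical soliton ensembles: rigorous justification of the WKB approximation*, Int. Math. Res. Not. (2002); arXiv:nlin/0108052.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

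[S] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*, North-Holland, 1975.

[V] A. Voros, *The return of the quartic oscillator. The complex WKB method*, Ann. Inst. H. Poincaré Sect. A 39 (1983).
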